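\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmnonumber}{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\tX}{\widetilde{X}}

\title{Morita equivalence of holonomy groupoids by conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Garmendia and Zambon proved that a Hausdorff Morita equivalence between singular foliations induces a Morita equivalence between their holonomy groupoids. We give a short, self-contained proof. The two holonomy groupoids are open subgroupoids of a single topological groupoid, and the equivalence is conjugation by a continuous family of its arrows.
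\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A \emph{singular foliation} is a module of vector fields whose flows sweep out leaves of possibly different dimensions. Androulidakis and Skandalis \cite{AS} attached to each singular foliation $\cF$ a topological groupoid $H(\cF)$, the holonomy groupoid, which serves as a model for the leaf space.

Garmendia and Zambon \cite{GZ} call $(M,\cF_M)$ and $(N,\cF_N)$ \emph{Hausdorff Morita equivalent} if the two foliations have the same pullback along surjective submersions $\pi_M\colon P\to M$ and $\pi_N\colon P\to N$ with connected fibres. Their main theorem \cite[Thm.~3.38]{GZ} says that the holonomy groupoids are then Morita equivalent.

\medskip
\textbf{Statement of results.} We reprove that theorem, with no additional hypothesis.

\begin{thmnonumber}[Thm.~\ref{thm:main}]
A Hausdorff Morita equivalence $(P,\pi_M,\pi_N)$ induces an isomorphism of topological groupoids $\pi_M^{-1}H(\cF_M)\cong\pi_N^{-1}H(\cF_N)$. In particular, the open topological groupoids $H(\cF_M)$ and $H(\cF_N)$ are Morita equivalent.
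\end{thmnonumber}

We regard $M\sqcup N$ as one foliated manifold and take the groupoid $G$ of all its bisubmersions. It contains $H(\cF_M)$ and $H(\cF_N)$ as open subgroupoids, and it also has arrows from $M$ to $N$. Each $p\in P$ determines an arrow $c(p)$ from $\pi_M(p)$ to $\pi_N(p)$, and the isomorphism is
\[
(p,h,q)\longmapsto \bigl(p,\;c(p)\,h\,c(q)^{-1},\;q\bigr).
\]
Conjugation is automatically multiplicative, invertible and continuous in both directions. The only thing to check is that it matches the two subgroupoids, and this takes one connectedness argument. Some consequences are drawn in \S\ref{sec:further}, including the extension to non-Hausdorff $P$ anticipated in \cite[\S4]{GZ}.

\medskip
\textbf{Relation to earlier work.} The proof in \cite{GZ} passes through the holonomy groupoid of $P$, by means of the isomorphism $H(\pi^{-1}\cF)\cong\pi^{-1}H(\cF)$ of \cite[Thm.~3.21]{GZ}. (This isomorphism is also stated, without proof, in \cite[Rem.~1.1]{ASBC}.) One pulls back bisubmersions to $P$, shows that they form an atlas, identifies the groupoid of this atlas with the pullback groupoid, and compares the atlas with a path holonomy atlas on $P$. The last step can be organised using source connected atlases, see \cite[\S1]{GZ2} and \cite{Thesis}. None of these steps occurs below, and the pullback isomorphism comes out as a special case.

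Our ingredients have the following sources. The groupoid of all bisubmersions is the ``big'' holonomy groupoid of \cite{AS}, which follows ideas of Bigonnet and Pradines. Its construction there uses bisections, and these do not exist between manifolds of different dimensions. We therefore carry out the construction in \S\ref{sec:G} with arbitrary sections. Lemmas \ref{lem:lift} and \ref{lem:germs} are variants of \cite[Prop.~2.4, Prop.~2.10, Cor.~2.11]{AS}, and take the place of these results, on which the proof in \cite{GZ} also relies. The openness argument in Proposition \ref{prop:G} is that of \cite[Lemma~3.11]{GZ}. Bisubmersions between different manifolds appear in \cite{AZ1,GZ}, and descriptions of holonomy by classes of germs in \cite{AZ2,GV,LLR}. Placing two equivalent groupoids inside a third is the linking groupoid device from operator algebras, see for instance \cite{SW}. The connectedness argument is the usual one showing that an open subgroup contains the identity component; a form of it is used in \cite[Prop.~3.27]{GZ}.

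\medskip
\textbf{Conventions and notation.} Manifolds are second countable and, outside \S\ref{sec:further}, Hausdorff. Their components may have different dimensions. A product $gh$ in a groupoid is defined when $\bs(g)=\bt(h)$.

\section{Background on singular foliations and holonomy groupoids}

This section contains the definitions, together with the only two facts that the proof of the theorem takes from the literature: the functoriality of pullbacks and the existence of path holonomy bisubmersions.

\subsection{Pullbacks and Morita equivalence}

A \textbf{singular foliation} on $M$ is a locally finitely generated, involutive $C^\infty(M)$-module $\cF$ of compactly supported vector fields. Its \textbf{pullback} $\pi^{-1}\cF$ along a submersion $\pi\colon P\to M$ consists of the compactly supported vector fields $Y$ on $P$ for which $d\pi(Y)$ is a finite sum
\[
d\pi(Y)=\sum_j f_j\cdot (X_j\circ\pi),\qquad f_j\in C_c^\infty(P),\quad X_j\in\cF .
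\]
Equivalently, $\pi^{-1}\cF$ is the $C^\infty_c(P)$-span of the vector fields that project to elements of $\cF$. It contains $\Gamma_c(\ker d\pi)$. Pullback is functorial: $(\pi\circ\rho)^{-1}\cF=\rho^{-1}(\pi^{-1}\cF)$ for composable submersions \cite[Prop.~1.11]{AS}.

\begin{defi}[{\cite[Def.~2.1]{GZ}}]
A \textbf{Hausdorff Morita equivalence} between $(M,\cF_M)$ and $(N,\cF_N)$ is a manifold $P$ with surjective submersions $\pi_M\colon P\to M$ and $\pi_N\colon P\to N$ which have connected fibres and satisfy $\pi_M^{-1}\cF_M=\pi_N^{-1}\cF_N$.
\end{defi}

The \textbf{pullback} of a topological groupoid $H\rightrightarrows M$ along a continuous map $\pi\colon P\to M$ is the groupoid over $P$
\[
\pi^{-1}H=\{(p,h,q)\in P\times H\times P:\ \pi(p)=\bt(h),\ \bs(h)=\pi(q)\},
\]
with the subspace topology and the product $(p,h,q)(q,h',r)=(p,hh',r)$. One calls $H$ \textbf{open} if $\bs$ and $\bt$ are open maps. Two open topological groupoids are \textbf{Morita equivalent} if they have isomorphic pullbacks along continuous open surjections from a common space \cite[Def.~3.37]{GZ}.

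\subsection{Bisubmersions and the holonomy groupoid}

\begin{defi}
A \textbf{span} of $(M,\cF)$ is a manifold $U$ with submersions $\bt,\bs\colon U\to M$ such that $\bt^{-1}\cF=\bs^{-1}\cF$. This module always contains $\Gamma_c(\ker d\bs)+\Gamma_c(\ker d\bt)$, and $U$ is a \textbf{bisubmersion} when the two are equal.
\end{defi}

A \textbf{morphism} of spans is a smooth map commuting with $\bs$ and $\bt$. The \textbf{inverse} $U^{-1}$ is $U$ with $\bs$ and $\bt$ exchanged. The \textbf{composition} $U\circ V$ is the manifold $\{(u,v)\in U\times V:\bs(u)=\bt(v)\}$, with target $\bt(u)$ and source $\bs(v)$.

Let $x_0\in M$, and let $I_{x_0}$ be the ideal of functions vanishing at $x_0$. Choose $X_1,\dots,X_n\in\cF$ inducing a basis of $\cF/I_{x_0}\cF$. By \cite[Prop.~2.10 a)]{AS}, the maps
\begin{equation}\label{eq:ph}
\bs(\lambda,x)=x,\qquad \bt(\lambda,x)=\exp\Bigl(\sum_i\lambda_iX_i\Bigr)(x)
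\end{equation}
make a neighbourhood $U$ of $(0,x_0)$ in $\RR^n\times M$ into a bisubmersion. Here $\exp$ is the time-one flow. We shrink $U$ so that, for every $x\in\bs(U)$, the fibre $\bs^{-1}(x)$ is connected and contains $(0,x)$. Such a $U$ is a \textbf{path holonomy bisubmersion}.

\begin{defi}[\cite{AS}]\label{def:H}
Choose path holonomy bisubmersions $U_i$ with $\bigcup_i\bs(U_i)=M$. The \textbf{path holonomy atlas} $\cU$ consists of the finite compositions of the $U_i$ and their inverses. The \textbf{holonomy groupoid} $H(\cF)$ is the topological quotient of $\bigsqcup_{U\in\cU}U$ in which $u$ and $v$ are identified when a locally defined morphism sends $u$ to $v$. The product of the classes of $u\in U$ and $v\in V$ is the class of $(u,v)\in U\circ V$.
\end{defi}

The groupoid does not depend on these choices. Our proof does not use this fact, but we verify it in Appendix \ref{app} for completeness.

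\section{The groupoid of all bisubmersions}\label{sec:G}

Throughout this section $(Z,\cF)$ is a foliated manifold; in \S\ref{sec:main} it will be $M\sqcup N$. We construct a topological groupoid over $Z$ whose arrows are sets of germs of maps.

\subsection{Lifts and carried germs}

A \textbf{lift} of $X\in\cF$ to a span $U$ is a vector field $\tX$ on $U$ with $d\bt(\tX)=X\circ\bt$ and $d\bs(\tX)=0$.

\begin{lem}\label{lem:lift}
\begin{enumerate}
\item[(i)] A span is a bisubmersion if and only if every $X\in\cF$ has a lift to it.
\item[(ii)] If $U$ is a bisubmersion and $V$ is any span, then $U\circ V$ is a bisubmersion.
\end{enumerate}
\end{lem}

\begin{proof}
(i) On a bisubmersion, choose a vector field $Y$ with $d\bt(Y)=X\circ\bt$. If $\chi$ is a bump function, then $\chi Y\in\bt^{-1}\cF$, so $\chi Y=Y'+Y''$ with $d\bs(Y')=0$ and $d\bt(Y'')=0$. The field $Y'$ is a lift wherever $\chi=1$, and a partition of unity patches these local lifts together.

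Conversely, suppose that lifts exist, and let $Y\in\bt^{-1}\cF$ satisfy $d\bt(Y)=\sum_jf_j\cdot(X_j\circ\bt)$. Then $\sum_jf_j\tX_j\in\Gamma_c(\ker d\bs)$ and $Y-\sum_jf_j\tX_j\in\Gamma_c(\ker d\bt)$.

(ii) Both projections of $U\circ V$ are submersions. By functoriality, the three submersions sending $(u,v)$ to $\bt(u)$, to $\bs(u)=\bt(v)$ and to $\bs(v)$ give the same pullback of $\cF$. So $U\circ V$ is a span. If $\tX$ is a lift of $X$ to $U$, then $(\tX,0)$ is tangent to $U\circ V$ and is a lift of $X$ to it.
\end{proof}

\begin{defi}
Let $u$ be a point of a span $U$. We write $[u]$ for the set of germs at $\bs(u)$ of the maps $\bt\circ a$, where $a$ ranges over all local sections of $\bs$ through $u$. These are the germs \textbf{carried} at $u$.
\end{defi}

No transversality is required of $a$, so these germs need not be invertible. The set $[u]$ is never empty. A locally defined morphism $F$ sends sections to sections and preserves $\bt$, so
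\begin{equation}\label{eq:incl}
[u]\subset[F(u)].
\end{equation}

\begin{lem}\label{lem:germs}
For points $u\in U$ and $v\in V$ of two bisubmersions, the following are equivalent:
\begin{enumerate}
\item[(i)] $[u]\cap[v]\neq\emptyset$;
\item[(ii)] some morphism from a neighbourhood of $u$ to $V$ sends $u$ to $v$;
\item[(iii)] $[u]=[v]$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:incl} and the symmetry of (i), it suffices to show that (i) implies (ii). Let $a$ and $b$ be local sections through $u$ and $v$ with $\bt_U\circ a=\bt_V\circ b$. Identify a neighbourhood of $u$ with $B\times O$, where $B\subset\RR^k$ is a ball about $0$ and $O\subset Z$ is open, in such a way that $\bs_U(\lambda,y)=y$ and $a(y)=(0,y)$. After multiplication by a bump function, the fields $\partial/\partial\lambda_i$ lie in $\Gamma_c(\ker d\bs_U)\subset\bt_U^{-1}\cF$. Shrinking $B$ and $O$, we may thus write
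\[
\frac{\partial\bt_U}{\partial\lambda_i}=\sum_j f_{ij}\cdot(X_j\circ\bt_U)
\]
with finitely many $X_j\in\cF$ and smooth functions $f_{ij}$. Choose lifts $\tX_j$ to $V$, and consider the initial value problem on $V$
\[
\dot\gamma(r)=\sum_{i,j}\lambda_i\,f_{ij}(r\lambda,y)\,\tX_j(\gamma(r)),\qquad\gamma(0)=b(y).
\]
For $\lambda=0$ the solution is constant. Hence for $(\lambda,y)$ near $u$ it exists on $[0,1]$, and $F(\lambda,y):=\gamma(1)$ is a smooth map with $F(u)=v$.

Since $d\bs_V(\tX_j)=0$, we have $\bs_V(F(\lambda,y))=y$. The curves $r\mapsto\bt_V(\gamma(r))$ and $r\mapsto\bt_U(r\lambda,y)$ start at the same point, and both are integral curves of the time-dependent vector field $\sum_{i,j}\lambda_if_{ij}(r\lambda,y)X_j$. So they agree at $r=1$, that is, $\bt_V\circ F=\bt_U$.
\end{proof}

\subsection{Construction and properties}

Let $G$ be the set of all $[u]$, for $u$ a point of a bisubmersion of $(Z,\cF)$. We call its elements arrows. By Lemma \ref{lem:germs}, \emph{an arrow is determined by any one of its germs}. For each bisubmersion $U$ define $Q_U\colon U\to G$ by $Q_U(u)=[u]$, and give $G$ the finest topology for which all the $Q_U$ are continuous.

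\begin{prop}\label{prop:G}
The maps $Q_U$ are open. The formulas
\[
\bs[u]=\bs(u),\qquad\bt[u]=\bt(u),\qquad[u][v]=[(u,v)]
\]
make $G$ an open topological groupoid over $Z$.
\end{prop}

\begin{proof}
The points $\bs(u)$ and $\bt(u)$ are the base point and the value of any germ in $[u]$. Let $(u,v)\in U\circ V$, and take $\phi=\bt\circ a\in[u]$ and $\psi=\bt\circ b\in[v]$. The section $(a\circ\psi,b)$ of $U\circ V$ shows that $\phi\circ\psi\in[(u,v)]$. So the product is induced by composition of germs, and is therefore well defined and associative. The arrow $[(0,x)]$ of a path holonomy bisubmersion contains the identity germ, so it is a unit at $x$. The section $(a,a)$ of $U^{-1}\circ U$ also yields the identity germ. Thus $Q_{U^{-1}}(u)$ is a left inverse of $Q_U(u)$, and by symmetry a right inverse.

Let $A\subset U$ be open, and let $v\in V$ satisfy $[v]\in Q_U(A)$. Lemma \ref{lem:germs} gives a morphism from a neighbourhood of $v$ into $A$, and shows that $Q_V$ maps this neighbourhood into $Q_U(A)$. Hence $Q_U(A)$ is open.

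The maps $Q_U$ are thus continuous, open and jointly surjective. So are the maps from the spaces $U\circ V$ to the space $G^{(2)}$ of composable pairs, since each is the restriction of the open map $Q_U\times Q_V$ to the full preimage of $G^{(2)}$. Composed with these maps, the source, target, inversion and product of $G$ become $\bs_U$, $\bt_U$, $Q_{U^{-1}}$ and $Q_{U\circ V}$. They are therefore continuous and open. The unit map is continuous because it is locally $x\mapsto Q_U(0,x)$.
\end{proof}

\begin{cor}\label{cor:H}
Let $M$ be a union of components of $Z$, with the restricted foliation $\cF_M$. Then $H(\cF_M)$ is an open subgroupoid of $G$, with the subspace topology. It is generated by the arrows $[u]$ with $u\in U_i$, where the $U_i$ are the bisubmersions chosen in Definition \ref{def:H}.
\end{cor}

\begin{proof}
The map $\bigsqcup_{U\in\cU}U\to G$, $u\mapsto[u]$, is continuous and open, and it respects compositions and inverses. By Lemma \ref{lem:germs} its fibres are the classes of Definition \ref{def:H}.
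\end{proof}

\section{Morita equivalence of holonomy groupoids}\label{sec:main}

We now prove the theorem. Fix a Hausdorff Morita equivalence $(P,\pi_M,\pi_N)$ between $(M,\cF_M)$ and $(N,\cF_N)$. Let $G$ be the groupoid of \S\ref{sec:G} for
\[
Z=M\sqcup N,\qquad\cF=\cF_M\oplus\cF_N .
\]
The condition $\pi_M^{-1}\cF_M=\pi_N^{-1}\cF_N$ says exactly that $P$ is a span of $(Z,\cF)$, with $\bs=\pi_M$ and $\bt=\pi_N$.

\begin{lem}\label{lem:c}
For each $p\in P$ there is a unique arrow $c(p)\in G$ with $[p]\subset c(p)$. It has source $\pi_M(p)$ and target $\pi_N(p)$, and the map $c\colon P\to G$ is continuous.
\end{lem}

\begin{proof}
Let $E$ be a path holonomy bisubmersion of $\cF_N$. By Lemma \ref{lem:lift}, $E\circ P$ is a bisubmersion. The map $F(p)=((0,\pi_N(p)),p)$ is a morphism from $\pi_N^{-1}(\bs(E))$ to $E\circ P$. By \eqref{eq:incl}, $Q_{E\circ P}\circ F$ has the required properties on this open set. Such sets cover $P$. Since an arrow is determined by any of its germs, $c(p)$ is unique and the local definitions agree.
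\end{proof}

\begin{thm}\label{thm:main}
The formula
\[
\Theta(p,h,q)=\bigl(p,\;c(p)\,h\,c(q)^{-1},\;q\bigr)
\]
defines an isomorphism of topological groupoids $\pi_M^{-1}H(\cF_M)\to\pi_N^{-1}H(\cF_N)$. In particular, the open topological groupoids $H(\cF_M)$ and $H(\cF_N)$ are Morita equivalent.
\end{thm}

\begin{proof}
Since $c$ is continuous, $\Theta$ is an isomorphism of topological groupoids $\pi_M^{-1}G\to\pi_N^{-1}G$, with inverse $(p,h,q)\mapsto(p,c(p)^{-1}h\,c(q),q)$. We claim that
\begin{equation}\label{eq:claim}
\Theta\bigl(\pi_M^{-1}H(\cF_M)\bigr)\subset\pi_N^{-1}H(\cF_N).
\end{equation}

By Corollary \ref{cor:H} and the surjectivity of $\pi_M$, the groupoid $\pi_M^{-1}H(\cF_M)$ is generated by triples $(p,[u],q)$ with $u$ in a path holonomy bisubmersion $U$ of $\cF_M$. Fix such a $U$, and a point $q\in P$ with $x:=\pi_M(q)\in\bs(U)$. Put
\[
C=\{(p,u)\in P\times U:\ \pi_M(p)=\bt(u),\ \bs(u)=x\}.
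\]
We have to show that the continuous map
\[
f\colon C\to G,\qquad f(p,u)=c(p)\,[u]\,c(q)^{-1},
\]
takes its values in $H(\cF_N)$.

The projection $C\to\bs^{-1}(x)$ is a base change of $\pi_M$, hence a surjective submersion with connected fibres. A partition of $C$ into two open sets would therefore descend to $\bs^{-1}(x)$. As $\bs^{-1}(x)$ is connected, so is $C$.

All values of $f$ have source $\pi_N(q)$ and target in $N$. Hence
\[
z\approx z'\quad\Longleftrightarrow\quad f(z)f(z')^{-1}\in H(\cF_N)
\]
defines an equivalence relation on $C$. Its classes are open, because $H(\cF_N)$ is open in $G$. So there is only one class. At the point $z'=(q,(0,x))$ the value of $f$ is a unit, and therefore $f(z)\in H(\cF_N)$ for all $z\in C$. This proves \eqref{eq:claim}.

The same argument, with $M$ and $N$ exchanged and $c(p)$ replaced by $c(p)^{-1}$, gives the corresponding inclusion for $\Theta^{-1}$. So \eqref{eq:claim} is an equality. The last assertion follows because $\pi_M$ and $\pi_N$ are open surjections.
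\end{proof}

\section{Further consequences}\label{sec:further}

We recover the pullback isomorphism of \cite{GZ}, show that $\Theta$ respects smooth structures, and remove the Hausdorff assumption on $P$.

\subsection{Pullbacks and smoothness}

\begin{cor}[{\cite[Thm.~3.21]{GZ}}]
Let $(M,\cF)$ be a foliated manifold. For every surjective submersion $\pi\colon P\to M$ with connected fibres, $\pi^{-1}H(\cF)\cong H(\pi^{-1}\cF)$ as topological groupoids.
\end{cor}

\begin{proof}
The module $\pi^{-1}\cF$ is a singular foliation \cite[Prop.~1.10]{AS}. Apply Theorem \ref{thm:main} with $(N,\cF_N)=(P,\pi^{-1}\cF)$ and $\pi_N=\mathrm{id}_P$.
\end{proof}

A holonomy groupoid is \textbf{smooth} if it has a manifold structure, possibly non-Hausdorff, for which the maps $Q_U$ with $U\in\cU$ are submersions. The next statement should be compared with \cite[Prop.~3.30]{GZ}.

\begin{cor}
If $H(\cF_M)$ and $H(\cF_N)$ are smooth, then $\Theta$ is an isomorphism of Lie groupoids.
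\end{cor}

\begin{proof}
Call a map from a manifold to $G$ a plot if it is locally of the form $Q_U\circ F$ with $F$ smooth. Pointwise products and inverses of plots are plots, and $c$ is a plot. For a plot with values in a holonomy groupoid, Lemma \ref{lem:germs} allows us to take $U$ in the path holonomy atlas. Since submersions have local sections, the plots with values in a smooth holonomy groupoid are exactly the smooth maps. Hence $\Theta$ and $\Theta^{-1}$ are smooth.
\end{proof}

\subsection{Non-Hausdorff equivalences}

In \cite[Def.~4.1]{GZ} the manifold $P$ may be non-Hausdorff, and the two pullback foliations are required to agree as sheaves. Taking compactly supported sections, one finds that they agree as modules on every Hausdorff open subset of $P$. The following statement therefore gives, for Hausdorff $M$ and $N$, the extension of the main theorem expected there.

\begin{cor}
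Theorem \ref{thm:main} remains true for a non-Hausdorff manifold $P$, if the equality $\pi_M^{-1}\cF_M=\pi_N^{-1}\cF_N$ is required on every Hausdorff open subset of $P$.
\end{cor}

\begin{proof}
Each Hausdorff open subset of $P$ is a span, so the proof of Lemma \ref{lem:c} defines $c$ on it. These maps glue, by uniqueness. The proof of Theorem \ref{thm:main} uses no separation property of $P$.
\end{proof}

\appendix

\section{Appendix: the choice of path holonomy atlas}\label{app}

We check that neither the choice of the $U_i$ in Definition \ref{def:H} nor our condition on their source fibres affects $H(\cF)$. This is known, see \cite[Ex.~3.4]{AS} and \cite[Cor.~3.15]{GZ}; the subdivision argument below is as in \cite[Lemma~3.14]{GZ}.

\begin{prop}
Any family of bisubmersions of the form \eqref{eq:ph} whose source images cover $M$ defines the same topological groupoid as the family $\{U_i\}$.
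\end{prop}

\begin{proof}
Take $Z=M$. As in Corollary \ref{cor:H}, the groupoid defined by the new family is an open subgroupoid $H'$ of $G$ containing all units. On a source fibre of $U_i$, the equivalence relation $[u][u']^{-1}\in H'$ has open classes, hence only one class. Taking $u'=(0,x)$ gives $H(\cF)\subset H'$.

Conversely, each generator of $H'$ contains the germ of $\exp(X)$ at a point $x$, for some $X\in\cF$, as one sees from a constant section. If $\tX$ is a lift to $U_i$, then $y\mapsto\exp(r\tX)(0,y)$ is a section of $\bs$ whose composition with $\bt$ is $\exp(rX)$. So the germ of $\exp(rX)$ at $y$ lies in an arrow of $H(\cF)$ for small $r$, locally uniformly in $y$. The trajectory from $x$ to $\exp(X)(x)$ is compact, so for large $n$ the germ of $\exp(X)=\exp(X/n)^n$ at $x$ is a composite of such germs. Hence $H'\subset H(\cF)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
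I.~Androulidakis and G.~Skandalis.
The holonomy groupoid of a singular foliation.
\emph{J. Reine Angew. Math.}, 626:1--37, 2009.

\bibitem{ASBC}
I.~Androulidakis and G.~Skandalis.
A Baum--Connes conjecture for singular foliations.
arXiv:1509.05862.

\bibitem{AZ1}
I.~Androulidakis and M.~Zambon.
Smoothness of holonomy covers for singular foliations and essential isotropy.
\emph{Math. Z.}, 275:921--951, 2013.

\bibitem{AZ2}
I.~Androulidakis and M.~Zambon.
Holonomy transformations for singular foliations.
\emph{Adv. Math.}, 256:348--397, 2014.

\bibitem{Thesis}
A.~Garmendia.
\emph{Groupoids and singular foliations}.
PhD thesis, KU Leuven, 2019. arXiv:2107.10502.

\bibitem{GV}
A.~Garmendia and J.~Villatoro.
Integration of singular foliations via paths.
arXiv:1912.02148.

\bibitem{GZ}
A.~Garmendia and M.~Zambon.
Hausdorff Morita equivalence of singular foliations.
\emph{Ann. Global Anal. Geom.}, 55:99--132, 2019. arXiv:1803.00896.

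\bibitem{GZ2}
A.~Garmendia and M.~Zambon.
Quotients of singular foliations and Lie 2-group actions.
\emph{J. Noncommut. Geom.}, 15:1251--1283, 2021. arXiv:1904.08890 (whose numbering we use).

\bibitem{LLR}
C.~Laurent-Gengoux, R.~Louis and L.~Ryvkin.
An invitation to singular foliations.
arXiv:2407.14932.

\bibitem{SW}
A.~Sims and D.~P.~Williams.
Renault's equivalence theorem for reduced groupoid $C^*$-algebras.
\emph{J. Operator Theory}, 68:223--239, 2012.

\end{thebibliography}

\end{document}
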